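\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uH}{\overline{H}}
\newcommand{\lH}{\underline{H}}
\newcommand{\cB}{\overline{B}}

\begin{document}
\title{Unions of Null Sets for Infinity Harmonic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a countable union of closed sets of $\infty$-harmonic measure zero has $\infty$-harmonic measure zero, in every domain of a proper geodesic space, whereas the boundary of a Euclidean half-space is a union of three null sets. Both results follow from a square root estimate for the difference of two bounded $\infty$-harmonic functions near a part of the boundary where they agree. To prove it we maximize a weighted slope over a set where the difference is large, then construct a better competitor if that slope is too big.
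\end{abstract}

\maketitle

\section{Introduction}

In classical potential theory a countable union of sets of harmonic measure zero has harmonic measure zero, and boundary values on such a set have no effect on the solution of the Dirichlet problem. Both facts are proved by adding superharmonic functions. Perron's method also defines a `harmonic measure' for nonlinear equations, but supersolutions can no longer be added, and it is unclear which unions of null sets are null. In this article we treat this problem for the infinity Laplacian (Theorem \ref{maintheorem} and Theorem \ref{threesets}).

The problem was first studied for the $p$-Laplacian with $1<p<\infty$. Martio \cite{Mar89} asked whether a union of two sets of $p$-harmonic measure zero must have $p$-harmonic measure zero. Positive results under additional hypotheses can be found in \cite{AM92} and \cite[Chapter 11]{HKM93}. Building on work of Wolff \cite{Wol07}, Llorente, Manfredi and Wu \cite{LMW05} showed that the answer is no: if $p\neq 2$ then the boundary of the half-plane is a finite union of null sets. They asked whether two \emph{compact} null sets can have a union which is not null.

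A related question concerns discontinuous boundary data. Baernstein \cite{Bae98} asked whether a finite union of open arcs in the unit circle has the same $p$-harmonic measure as its closure. For the solution when $p$ is finite, and for results on changing boundary data on small sets, see \cite{BBS06, Bjo10}.

The limiting case $p=\infty$ is the equation
\[\Delta_{\infty}u:=\sum_{i,j}u_{x_i}u_{x_j}u_{x_ix_j}=0.\]
Its solutions are the absolutely minimizing Lipschitz extensions of Aronsson \cite{Aro67}, and Jensen \cite{Jen93} proved that they are determined by their boundary values. They can be characterized by comparison with cones \cite{CEG01}, which makes sense in any length space \cite{CD07}. Peres, Schramm, Sheffield and Wilson \cite{PSSW09} studied the associated $\infty$-harmonic measure and showed that a spherical cap of radius $r$ has measure comparable to $r^{1/3}$. To our knowledge none of the three questions above has been answered for $p=\infty$. This equation has no divergence structure, so the energy methods used for finite $p$ are unavailable.

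We answer all three questions for $p=\infty$. Theorem \ref{maintheorem} holds in any domain of a proper geodesic space. It says that a countable union of closed null sets is null, that the union of a closed null set with any null set is null, and that continuous boundary data may be changed freely on a null set. Theorem \ref{threesets} shows that the hypothesis of closedness is needed: the boundary of a half-space is covered by three null sets, one of which is $F_{\sigma}$. Two null sets never suffice. Theorem \ref{closure} says that an open subset of the boundary of a half-space has the same measure as its closure if it satisfies the segment condition. Definitions and precise statements are in Section \ref{prelim}.

In Section \ref{maximalslope} we prove the estimate on which everything rests (Theorem \ref{estimate}). If $u$ and $w$ are $\infty$-harmonic with values in $[0,1]$, and $u\leq w$ on the part of the boundary within distance $R$ of $x$, then
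\[u(x)-w(x)\leq 7\sqrt{\operatorname{dist}(x,\partial\Omega)/R}.\]
No regularity of the domain or of the boundary values is assumed, so $u$ and $w$ may each oscillate wildly. The exponent $1/2$ is optimal in this generality (Proposition \ref{sharp}). We obtain the estimate by bounding the slopes of both functions wherever their difference is large.

Several ingredients of that proof are known. Maximizing a slope over a constrained set and then constructing a better competitor is an idea from the work of Preiss on differentiability \cite{Pre90}. The monotonicity of slopes along steepest paths comes from \cite{CEG01}. Passing to maxima and minima over balls is due to Armstrong and Smart \cite{AS10}, whose discrete comparison argument goes back to Le Gruyer \cite{LeG07}. Convex changes of the dependent variable are a standard source of strict inequalities \cite{BB01}. Our contribution is to extract from these a definite rate of growth for the slope, which confines the comparison argument to a ball. The comparison principles of \cite{Jen93, CGW07, PSSW09, AS10} require an inequality on the whole boundary.

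In Section \ref{locality} we show that an upper bound for a limit of Perron solutions can be checked near one boundary point at a time (Lemma \ref{localization}). This gives Theorem \ref{maintheorem} and Theorem \ref{closure}.

In Section \ref{construction} we prove Theorem \ref{threesets}. As in \cite{Wol07, LMW05} we use boundary data oscillating on rapidly decreasing scales. The necessary failure of additivity comes from an explicit subsolution, and Lemma \ref{localization} separates the scales.

The questions of Martio, of Llorente, Manfredi and Wu, and of Baernstein were posed for finite $p$. Our method is specific to $p=\infty$ and we claim nothing about the finite case. We also do not determine the best exponent in Theorem \ref{estimate} for Euclidean domains.

\section{Preliminaries}\label{prelim}

In this section we define $\infty$-harmonic functions and $\infty$-harmonic measure, record their elementary properties, and state our results.

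Throughout, $(X,d)$ is a geodesic metric space which is proper, meaning that closed balls are compact. Examples include finite dimensional normed spaces, complete Riemannian manifolds, Carnot groups and finite connected metric graphs. Open and closed balls are denoted by $B(x,r)$ and $\cB(x,r)$. We fix a nonempty open set $\Omega\neq X$, possibly unbounded, and write:
\[\delta(x):=\operatorname{dist}(x,X\setminus\Omega).\]
Limits at points of $\partial\Omega$ are always taken from inside $\Omega$.

\begin{definition}\label{cones}
A continuous function $u\colon\Omega\to\R$ is $\infty$-subharmonic if the following holds. Whenever $V$ is a nonempty open set with compact closure in $\Omega$, $z\in X\setminus V$ and $a\geq 0$, the maximum of $u-a\,d(\cdot,z)$ over $\overline{V}$ is attained on $\partial V$. A function $w$ is $\infty$-superharmonic if $-w$ is $\infty$-subharmonic. A function with both properties is $\infty$-harmonic.
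\end{definition}

From now on we omit the prefix $\infty$. In Euclidean space, viscosity subsolutions of $\Delta_{\infty}u=0$ are the subharmonic functions \cite{CEG01}. In particular a $C^2$ function with $\Delta_{\infty}u\geq 0$ is subharmonic. Constants are harmonic, as one sees by following a geodesic towards $z$. It is immediate from the definition that subharmonicity is preserved by adding constants, multiplying by nonnegative constants, taking finite maxima and taking locally uniform limits.

For a continuous function $u$ and $0\leq r<\delta(x)$ let:
\[u^{r}(x):=\max_{\cB(x,r)}u,\qquad u_{r}(x):=\min_{\cB(x,r)}u.\]
Since $X$ is geodesic, each point of $\cB(x,r)$ is within distance $d(x,y)$ of $\cB(y,r)$. Hence $u^r$ and $u_r$ are continuous on $\{\delta>r\}$. The next lemma is well known \cite{CEG01}.

\begin{lemma}\label{convexity}
Suppose $u$ is subharmonic and $x\in\Omega$. Then $r\mapsto u^{r}(x)$ is nondecreasing and convex on $[0,\delta(x))$. If $u\leq b$ in $\Omega$ and $d(x,y)<\delta(x)$ then:
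\[u(y)-u(x)\leq (b-u(x))\,d(x,y)/\delta(x).\]
\end{lemma}

\begin{proof}
Monotonicity is clear. Let $0\leq r_1<r_2<\delta(x)$ and
\[a:=(u^{r_2}(x)-u^{r_1}(x))/(r_2-r_1)\geq 0.\]
The inequality $u\leq u^{r_1}(x)+a(d(\cdot,x)-r_1)$ holds on the boundary of the set $\{r_1<d(\cdot,x)<r_2\}$, so it holds inside. Hence $u^{r}(x)\leq u^{r_1}(x)+a(r-r_1)$ for $r_1\leq r\leq r_2$, which is convexity. For the last statement take $r_1=0$ and let $r_2\uparrow\delta(x)$.
\end{proof}

We use two consequences. First, if a subharmonic or superharmonic function $u$ takes values in an interval of length $M$ then:
\begin{equation}\label{lipschitz}
|u(x)-u(y)|\leq \frac{M\,d(x,y)}{\min\{\delta(x),\delta(y)\}}\qquad\mbox{if } d(x,y)<\min\{\delta(x),\delta(y)\}.
\end{equation}
Thus every locally bounded sequence of such functions has a locally uniformly convergent subsequence. Second, a superharmonic function $w\geq 0$ satisfies Harnack's inequality:
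\begin{equation}\label{harnack}
w(y)\geq (1-d(x,y)/\delta(x))\,w(x)\qquad\mbox{if }d(x,y)<\delta(x).
\end{equation}
If $\Omega$ is connected, it follows that the values of $w$ on a compact set are comparable, with a constant independent of $w$.

\begin{definition}
Let $u$ be subharmonic and $w$ be superharmonic. Their slopes at $x\in\Omega$ are:
\[S^{+}u(x):=\lim_{r\downarrow 0}\frac{u^{r}(x)-u(x)}{r},\qquad S^{-}w(x):=\lim_{r\downarrow 0}\frac{w(x)-w_{r}(x)}{r}.\]
\end{definition}

By Lemma \ref{convexity}, both quotients decrease to their limits as $r\downarrow 0$. We need the following existence theorem, which combines \cite[Theorem 1.4]{PSSW09} with the characterization of absolute minimizers in \cite{CD07}.

\begin{theorem}\label{existence}
Every bounded Lipschitz function on $\partial\Omega$ has a bounded Lipschitz extension to $\overline{\Omega}$ which is harmonic in $\Omega$.
\end{theorem}

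\begin{definition}
Let $f\colon\partial\Omega\to\R$ be bounded. An upper function for $f$ is a bounded superharmonic function $w$ such that $\liminf_{x\to\xi}w(x)\geq f(\xi)$ for every $\xi\in\partial\Omega$. The upper Perron solution $\uH f$ is the pointwise infimum of all upper functions for $f$. The lower Perron solution is $\lH f:=-\uH(-f)$.

The $\infty$-harmonic measure of $E\subset\partial\Omega$ is the function $\omega(E):=\uH\chi_{E}$. We say that $E$ is null if $\omega(E)\equiv 0$.
\end{definition}

Our results are the following three theorems. In the last two, $\R^n_+$ denotes the half-space $\{x_n>0\}$ with the Euclidean distance, and $n\geq 2$.

\begin{theorem}\label{maintheorem}
Suppose $\Omega$ is connected. Then:
\begin{enumerate}
\item a countable union of closed null sets is null,
\item the union of a closed null set and an arbitrary null set is null,
\item if $\varphi\colon\partial\Omega\to\R$ is bounded and continuous, $f\colon\partial\Omega\to\R$ is bounded, and $f=\varphi$ outside a null set, then $\uH f=\lH f=\uH\varphi$.
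\end{enumerate}
\end{theorem}

\begin{theorem}\label{threesets}
Let $\Omega=\R^n_+$. There are positive harmonic functions $s_1,s_2,s_3$ such that $s_1+s_2+s_3$ tends to $+\infty$ at every point of $\partial\Omega$. There are null sets $F,E_2,E_3$, with $F$ of type $F_{\sigma}$, such that:
\[\partial\Omega=F\cup E_2\cup E_3\qquad\mbox{and}\qquad\omega(F\cup E_2)\equiv 1.\]
\end{theorem}

An open set $G\subset\partial\R^n_+$ satisfies the \emph{segment condition} if for every $\xi\in\partial\R^n_+$ there are $R>0$ and a unit vector $e$ parallel to $\partial\R^n_+$ such that:
\[(\overline{G}\cap\cB(\xi,R))+te\subset G\qquad\mbox{for }0<t<R.\]
Lipschitz domains satisfy this condition. When $n=2$, so do finite unions of open intervals with disjoint closures.

\begin{theorem}\label{closure}
Let $\Omega=\R^n_+$. If an open set $G\subset\partial\Omega$ satisfies the segment condition then $\omega(\overline{G})=\omega(G)$.
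\end{theorem}

\section{Maximality of slopes implies a boundary estimate}\label{maximalslope}

In this section we show that one can always move to a nearby point with larger slope without decreasing the difference of the two functions (Lemma \ref{competitor}). Applying this where a weighted slope is maximal bounds the slopes (Proposition \ref{slopebound}). We integrate that bound to obtain the boundary estimate (Theorem \ref{estimate}), and then show that its exponent is optimal (Proposition \ref{sharp}). The set $\Omega$ need not be connected here.

The move is easy to describe. If the subharmonic function is the steeper one, we go in its direction of steepest ascent. Otherwise we go in the direction of steepest descent of the superharmonic function. A small change of the dependent variables makes the slope grow at a definite rate.

\begin{notation}\label{discrete}
Let $u$ be subharmonic and $w$ be superharmonic, both with values in $[0,1]$. Given $0<\theta\leq 1/2$ and $\varepsilon>0$, let:
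\[P(t):=t+\theta t^2/2,\qquad Q(t):=t-\theta t^2/2.\]
On $[0,1]$ we have $1\leq P'\leq 3/2$ and $1/2\leq Q'\leq 1$. On the set $\{\delta>\varepsilon\}$ define:
\[U:=P(u^{\varepsilon}),\qquad W:=Q(w_{\varepsilon}),\qquad \Phi:=U-W.\]
On the set $\{\delta>2\varepsilon\}$ define the nonnegative continuous functions:
\[\alpha:=P(u^{2\varepsilon})-P(u^{\varepsilon}),\qquad \beta:=Q(w_{\varepsilon})-Q(w_{2\varepsilon}),\qquad m:=\max\{\alpha,\beta\}.\]
\end{notation}

\begin{lemma}\label{competitor}
If $\delta(x)>3\varepsilon$ then there is $y\in\cB(x,\varepsilon)$ such that:
\[\Phi(y)\geq\Phi(x)\qquad\mbox{and}\qquad m(y)\geq m(x)+\theta m(x)^2/3.\]
\end{lemma}

\begin{proof}
We first establish the following claim.

\medskip

\emph{Claim.} Suppose $\delta(z)>2\varepsilon$, $d(z,z')\leq\varepsilon$ and $\tau\geq 0$. Then:
\begin{enumerate}
\item[(A)] $U(z)-U(z')=\tau$ implies $\alpha(z)\geq\tau+\theta\tau^2/3$,
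\item[(B)] $W(z')-W(z)=\tau$ implies $\beta(z)\geq\tau+\theta\tau^2/3$.
\end{enumerate}

\medskip

\emph{Proof of (A).} Let $s:=u^{\varepsilon}(z)$ and $t:=s-u(z)\geq 0$. Since $z\in\cB(z',\varepsilon)$ we have $U(z')\geq P(u(z))$. Hence:
\[\tau\leq P(s)-P(s-t)\leq 3t/2.\]
Lemma \ref{convexity} gives $u^{2\varepsilon}(z)\geq s+t$. Therefore:
\[\alpha(z)\geq P(s+t)-P(s)=P(s)-P(s-t)+\theta t^2\geq\tau+4\theta\tau^2/9.\]

\medskip

\emph{Proof of (B).} Let $s:=w_{\varepsilon}(z)$ and $t:=w(z)-s\geq 0$. Now $W(z')\leq Q(w(z))$, so:
\[\tau\leq Q(s+t)-Q(s)\leq t.\]
Lemma \ref{convexity} applied to $-w$ gives $w_{2\varepsilon}(z)\leq s-t$. Therefore:
\[\beta(z)\geq Q(s)-Q(s-t)=Q(s+t)-Q(s)+\theta t^2\geq\tau+\theta\tau^2.\]

\medskip

\emph{Conclusion.} The claim with $z=x$ shows that every $y\in\cB(x,\varepsilon)$ satisfies:
\begin{equation}\label{losses}
U(y)\geq U(x)-\alpha(x),\qquad W(y)\leq W(x)+\beta(x).
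\end{equation}
Since $X$ is geodesic, $\cB(x,2\varepsilon)$ is the union of the balls $\cB(y,\varepsilon)$ with $y\in\cB(x,\varepsilon)$. Thus the maximum of $U$ on $\cB(x,\varepsilon)$ is $U(x)+\alpha(x)$, and the minimum of $W$ there is $W(x)-\beta(x)$.

If $m(x)=\alpha(x)$, choose $y\in\cB(x,\varepsilon)$ with $U(y)=U(x)+\alpha(x)$. Then \eqref{losses} gives $\Phi(y)-\Phi(x)\geq\alpha(x)-\beta(x)\geq 0$. Since $\delta(y)>2\varepsilon$, we may apply (A) with $z=y$, $z'=x$ and $\tau=m(x)$. This gives the required bound for $m(y)$.

If $m(x)=\beta(x)$, choose $y\in\cB(x,\varepsilon)$ with $W(y)=W(x)-\beta(x)$. Then \eqref{losses} gives $\Phi(y)-\Phi(x)\geq\beta(x)-\alpha(x)\geq 0$, and we apply (B) in the same way.
\end{proof}

The bound in the next proposition does not involve the distance from $x_0$ to the boundary. This is what distinguishes it from \eqref{lipschitz}.

\begin{proposition}\label{slopebound}
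Let $u$ be subharmonic and $w$ be superharmonic, both with values in $[0,1]$. Suppose $x_0\in\Omega$, $R>0$ and:
\begin{itemize}
\item $\lambda:=u(x_0)-w(x_0)>0$,
\item $\limsup_{x\to\xi}(u(x)-w(x))\leq 0$ for every $\xi\in\partial\Omega\cap\cB(x_0,R)$.
\end{itemize}
Then $S^{+}u(x_0)\leq 6/(\lambda R)$ and $S^{-}w(x_0)\leq 12/(\lambda R)$.
\end{proposition}

\begin{proof}
\emph{Parameters.} The set
\[Z:=\{x\in\Omega\cap\cB(x_0,R)\colon u(x)-w(x)\geq\lambda/4\}\]
contains $x_0$ and has no limit point on $\partial\Omega$, so it is compact. Let $\rho:=\min_{Z}\delta>0$. We use Notation \ref{discrete} with $\theta=\lambda/2$ and any $0<\varepsilon<\lambda\rho/16$. Notice $\lambda\leq 1$, so $\varepsilon<\rho/16$.

All points within distance $3\varepsilon$ of $Z$ satisfy $\delta>\rho/2$. Suppose $y$ is within distance $\varepsilon$ of $Z$. Then \eqref{lipschitz} gives, for $0\leq r\leq 2\varepsilon$:
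\[u^{r}(y)-u(y)\leq 2r/\rho,\qquad w(y)-w_{r}(y)\leq 2r/\rho.\]
Consequently $m(y)\leq 6\varepsilon/\rho$ and:
\begin{equation}\label{phiandgap}
u(y)-w(y)\leq\Phi(y)\leq u(y)-w(y)+\frac{4\varepsilon}{\rho}+\theta\leq u(y)-w(y)+\frac{3\lambda}{4}.
\end{equation}

\medskip

\emph{Choice of a maximal point.} The set $Y:=\{x\in Z\colon\Phi(x)\geq\lambda\}$ is compact, and it contains $x_0$ by \eqref{phiandgap}. Let $x_{\ast}$ maximize
\[m(x)(R-d(x,x_0))\]
over $x\in Y$. Denote $m_{\ast}:=m(x_{\ast})$ and $r_{\ast}:=R-d(x_{\ast},x_0)$. We claim that:
\begin{equation}\label{maximalbound}
m_{\ast}(r_{\ast}-\varepsilon)\leq 3\varepsilon/\theta.
\end{equation}

\medskip

\emph{Proof of \eqref{maximalbound}.} We may assume $m_{\ast}>0$ and $r_{\ast}>\varepsilon$. Apply Lemma \ref{competitor} at $x_{\ast}$ to obtain a point $y$. Then $y\in\Omega\cap\cB(x_0,R)$ and $\Phi(y)\geq\lambda$. Since $y$ is within distance $\varepsilon$ of $Z$, \eqref{phiandgap} gives $u(y)-w(y)\geq\lambda/4$. Hence $y\in Y$, and maximality of $x_{\ast}$ implies:
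\[(m_{\ast}+\theta m_{\ast}^2/3)(r_{\ast}-\varepsilon)\leq m_{\ast}r_{\ast}.\]
Rearranging and dividing by $m_{\ast}$ gives \eqref{maximalbound}.

\medskip

\emph{Conclusion.} Using maximality, \eqref{maximalbound} and $m_{\ast}\leq 6\varepsilon/\rho$, we obtain:
\[R\,m(x_0)\leq m_{\ast}r_{\ast}\leq\frac{6\varepsilon}{\lambda}+\frac{6\varepsilon^2}{\rho}.\]
Lemma \ref{convexity} and the lower bounds for $P'$ and $Q'$ give $\alpha(x_0)\geq\varepsilon S^{+}u(x_0)$ and $\beta(x_0)\geq\varepsilon S^{-}w(x_0)/2$. Divide by $\varepsilon$ and let $\varepsilon\to 0$.
\end{proof}

\begin{theorem}\label{estimate}
Let $u$ be subharmonic and $w$ be superharmonic, with values in a common interval of length $M$. Suppose $x\in\Omega$, $R>0$ and
\[\limsup_{y\to\xi}(u(y)-w(y))\leq 0\qquad\mbox{for every }\xi\in\partial\Omega\cap B(x,R).\]
Then:
\[u(x)-w(x)\leq 7M\sqrt{\delta(x)/R}.\]
\end{theorem}

\begin{proof}
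We may assume that the interval is $[0,1]$. Write $\delta=\delta(x)$. We may also assume $\delta<R/37$, since otherwise the right side exceeds $1$. Let $\xi$ be a nearest point to $x$ in $X\setminus\Omega$, and let $\gamma\colon[0,\delta]\to X$ be a unit speed geodesic from $\xi$ to $x$. Then $\gamma((0,\delta])\subset\Omega$ and $\xi\in\partial\Omega\cap B(x,R)$. The function
\[g(t):=u(\gamma(t))-w(\gamma(t))\]
is locally Lipschitz on $(0,\delta]$ by \eqref{lipschitz}. Its positive part $g_+$ tends to $0$ as $t\downarrow 0$.

Let $0<R'<R-\delta$, so that $\cB(\gamma(t),R')\subset B(x,R)$ for every $t$. If $g(t)>0$ and $g'(t)$ exists, then Proposition \ref{slopebound} gives:
\[g'(t)\leq S^{+}u(\gamma(t))+S^{-}w(\gamma(t))\leq\frac{18}{g(t)R'}.\]
Hence $(g_+^2)'\leq 36/R'$ almost everywhere. Integrating and letting $R'\uparrow R-\delta$ gives:
\[g_+(\delta)^2\leq\frac{36\delta}{R-\delta}\leq\frac{37\delta}{R}.\qedhere\]
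\end{proof}

Letting $R\to\infty$ recovers the comparison principle for bounded functions.

\begin{corollary}\label{comparison}
Let $u$ be subharmonic and $w$ be superharmonic, both bounded. If $\limsup_{y\to\xi}(u(y)-w(y))\leq 0$ for every $\xi\in\partial\Omega$ then $u\leq w$ in $\Omega$.
\end{corollary}

The remaining result of this section is not needed later.

\begin{proposition}\label{sharp}
For arbitrarily large $R$ there are a finite metric graph $X$, an open set $\Omega\subset X$, harmonic functions $u,w\colon\Omega\to[-1,2]$ and a point $x$ with $\delta(x)=1$, such that the hypothesis of Theorem \ref{estimate} holds and:
\[u(x)-w(x)\geq\tfrac{1}{102}\sqrt{\delta(x)/R}.\]
\end{proposition}

\begin{proof}
\emph{A criterion.} Suppose $\Omega$ is obtained by removing some vertices from a finite connected metric graph. Let $v$ be continuous and affine on each edge. Assume that at every vertex in $\Omega$ the greatest rate of ascent of $v$ equals the greatest rate of descent. We check that $v$ is harmonic.

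Suppose the maximum of $v-a\,d(\cdot,z)$ over $\overline{V}$ is not attained on $\partial V$. After increasing $a$ slightly we may assume $a>0$. Among all maximizers choose $y\in V$ with $v(y)$ largest. As we move from $y$ towards $z$, the function $v$ must descend at rate at least $a$. Hence it ascends at rate at least $a$ in some direction. Moving a short distance in that direction gives a maximizer with a larger value of $v$, a contradiction. The same argument applies to $-v$.

\medskip

\emph{The graph.} Let $N$ be a positive multiple of $4$ and $J:=N^2/8$. The vertices are the pairs of integers $(k,j)$ with $0\leq k\leq N$, $0\leq j\leq J$ and $k+j-N/2$ even. Join $(k,j)$ to $(k\pm 1,j+1)$, whenever both are vertices, by an edge of length
\[\ell_j:=(1+N^{-2})^{-j}\in[7/8,1].\]
Join $x:=(N/2,0)$ to a new vertex $x'$ by an edge of length $1$. To form $\Omega$, remove $x'$ and all vertices with $k\in\{0,N\}$ or $j=J$. Then $\delta(x)=1$.

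\medskip

\emph{The functions.} Let $u(x')=w(x')=1/2$ and:
\[w(k,j):=\frac{k}{N},\qquad u(k,j):=\frac{k}{N}+\frac{k(N-k)-J+j}{4N^3}.\]
Extend both functions affinely to the edges. Passing from $(k,j)$ to $(k\pm 1,j+1)$ changes $w$ by $\pm 1/N$ and changes $u$ by $\pm\sigma_k$, where:
\[\sigma_k:=\frac{1}{N}+\frac{N-2k}{4N^3}\geq\frac{1}{2N}.\]
We have $\sigma_{k\pm 1}\leq\sigma_k+1/(2N^3)\leq(1+N^{-2})\sigma_k$, so $\sigma_{k\pm 1}/\ell_{j-1}\leq\sigma_k/\ell_j$. On the additional edge $w$ is constant and $u$ has slope $1/(32N)$. Hence at each vertex $(k,j)\in\Omega$ the two edges to level $j+1$ give the steepest ascent and the steepest descent of both functions. By the criterion, $u$ and $w$ are harmonic.

Finally $u\leq w$ at every removed vertex except those with $j=J$. These are at distance at least $7J/8>R:=N^2/10$ from $x$. Since $u(x)-w(x)=1/(32N)$ and $32\sqrt{10}<102$, the proof is complete.
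\end{proof}

\section{The boundary estimate implies locality of Perron solutions}\label{locality}

In this section we transfer Theorem \ref{estimate} to semicontinuous boundary data (Lemma \ref{perron}) and deduce a local criterion for bounding Perron solutions (Lemma \ref{localization}). We use the criterion to add a null set to continuous data at small cost (Proposition \ref{addnull}). We then prove Theorem \ref{maintheorem} and Theorem \ref{closure}. From now on $\Omega$ is connected.

Corollary \ref{comparison} implies $\inf f\leq\lH f\leq\uH f\leq\sup f$ for every bounded $f$. Since $\lH\chi_E=1-\omega(\partial\Omega\setminus E)$, it follows that every $E\subset\partial\Omega$ satisfies:
\begin{equation}\label{twosets}
\omega(E)+\omega(\partial\Omega\setminus E)\geq 1.
\end{equation}
In particular two null sets cannot cover $\partial\Omega$. We write $Hf$ for $\uH f$ when $f$ is bounded and lower semicontinuous. The operator $H$ is monotone, and $H(af+b)=aHf+b$ for constants $a\geq 0$ and $b\in\R$.

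\begin{lemma}\label{perron}
Suppose $f,g\colon\partial\Omega\to\R$ are lower semicontinuous, with values in a common interval of length $M$. Then:
\begin{enumerate}
\item $Hf$ is harmonic and is an upper function for $f$,
\item if $f\leq g$ on $\partial\Omega\cap B(x,R)$ then $Hf(x)\leq Hg(x)+7M\sqrt{\delta(x)/R}$,
\item if $f$ is continuous then $Hf$ tends to $f(\xi)$ at every $\xi\in\partial\Omega$, and $H(-f)=-Hf$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lipschitz functions $\varphi_j(\xi):=\inf_{\eta\in\partial\Omega}(f(\eta)+j\,d(\xi,\eta))$ increase to $f$ and take values in $[\inf f,\sup f]$. Let $h_j$ be the extension of $\varphi_j$ given by Theorem \ref{existence}. By Corollary \ref{comparison}, the functions $h_j$ increase, take values in $[\inf f,\sup f]$ and lie below every upper function for $f$. By \eqref{lipschitz} they converge locally uniformly to a harmonic function $h$. Since $\liminf_{x\to\xi}h(x)\geq\varphi_j(\xi)$ for all $j$, this limit is an upper function for $f$. Hence $h=Hf$, proving (1).

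For (2), apply Theorem \ref{estimate} with $u=h_j$ and $w=Hg$, then let $j\to\infty$.

For (3), apply (2) with $g$ equal to the constant $f(\xi)+\varepsilon$ and with $x$ close to $\xi$. This gives $\limsup_{x\to\xi}Hf(x)\leq f(\xi)$, and (1) gives the opposite bound. Thus $H(-f)$ and $-Hf$ have the same boundary values, so they agree by Corollary \ref{comparison}.
\end{proof}

\begin{lemma}\label{localization}
Let $(f_k)$ be a uniformly bounded sequence of lower semicontinuous functions on $\partial\Omega$, and let $w$ be bounded and superharmonic. Suppose that for every $\xi\in\partial\Omega$ and $\varepsilon>0$ there are $R>0$ and a uniformly bounded sequence $(g_k)$ of lower semicontinuous functions such that:
\begin{enumerate}
\item $f_k\leq g_k$ on $\partial\Omega\cap B(\xi,R)$ for all large $k$,
\item $\limsup_{k}Hg_k(x)\leq w(x)+\varepsilon$ for all $x\in\Omega$ sufficiently close to $\xi$.
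\end{enumerate}
Then $\limsup_{k}Hf_k\leq w$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$. Using \eqref{lipschitz}, choose a subsequence along which $Hf_k$ converges locally uniformly to a bounded harmonic function $h$ with $h(x_0)=\limsup_kHf_k(x_0)$.

Fix $\xi$ and $\varepsilon$, and take $R$ and $(g_k)$ from the hypothesis. If $x\in\Omega\cap B(\xi,R/2)$ and $k$ is large then Lemma \ref{perron}(2) gives
\[Hf_k(x)\leq Hg_k(x)+7M\sqrt{2\delta(x)/R},\]
with $M$ independent of $k$ and $x$. Letting $k\to\infty$ along the subsequence and then $x\to\xi$ shows $\limsup_{x\to\xi}(h(x)-w(x))\leq\varepsilon$. Since $\xi$ and $\varepsilon$ were arbitrary, Corollary \ref{comparison} gives $h(x_0)\leq w(x_0)$.
\end{proof}

\begin{proposition}\label{addnull}
Let $\varphi\colon\partial\Omega\to\R$ be bounded and continuous, $E\subset\partial\Omega$ be null, $x_0\in\Omega$ and $c>H\varphi(x_0)$. Then:
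\begin{enumerate}
\item for every $A\geq 0$ there is an open set $G\subset\partial\Omega$ containing $E$ such that $H(\varphi+A\chi_G)(x_0)<c$,
\item if $E$ is closed then there is a bounded continuous function $\psi\geq\varphi+\chi_E$ such that $H\psi(x_0)<c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose upper functions $w_k$ for $\chi_E$ with $w_k(x_0)\to 0$. They are nonnegative by Corollary \ref{comparison}, so \eqref{harnack} shows that $w_k\to 0$ throughout $\Omega$. The set
\[G_k:=\Big\{\xi\in\partial\Omega\colon\liminf_{x\to\xi}w_k(x)>1/2\Big\}\]
is open in $\partial\Omega$ and contains $E$. Since $2w_k$ is an upper function for $\chi_{G_k}$, we have $H\chi_{G_k}\to 0$ in $\Omega$.

We apply Lemma \ref{localization} with $f_k=\varphi+A\chi_{G_k}$ and $w=H\varphi$. Given $\xi$ and $\varepsilon$, let:
\[g_k:=\varphi(\xi)+\varepsilon/2+A\chi_{G_k}.\]
Continuity of $\varphi$ gives $f_k\leq g_k$ in a neighbourhood of $\xi$ independent of $k$. Also $Hg_k\to\varphi(\xi)+\varepsilon/2$, which is less than $H\varphi+\varepsilon$ near $\xi$. Hence $\limsup_kHf_k(x_0)\leq H\varphi(x_0)$, and (1) holds with $G=G_k$ for large $k$.

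For (2), take $G$ from (1) with $A=1$. Choose a continuous function $\eta$ with $\chi_E\leq\eta\leq\chi_G$ and let $\psi:=\varphi+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Fix $x_0\in\Omega$ and $\varepsilon>0$.

\medskip

\emph{Proof of (1).} Let $K_1,K_2,\ldots$ be closed null sets with union $F$. Starting from $\varphi_0=0$, use Proposition \ref{addnull}(2) repeatedly to choose bounded continuous functions $\varphi_j$ such that:
\[\varphi_j\geq\varphi_{j-1}+\chi_{K_j},\qquad H\varphi_j(x_0)<\varepsilon.\]
The superharmonic functions $\min\{H\varphi_j,1\}$ increase, locally uniformly by \eqref{lipschitz}, to a superharmonic function $w\geq 0$. This function tends to $1$ at every point of every $K_j$, so it is an upper function for $\chi_F$. Hence $\omega(F)(x_0)\leq w(x_0)\leq\varepsilon$.

\medskip

\emph{Proof of (2).} Let $K$ be a closed null set and $E$ be a null set. Proposition \ref{addnull}(2) gives a bounded continuous $\psi\geq\chi_K$ with $H\psi(x_0)<\varepsilon$. Proposition \ref{addnull}(1) then gives an open set $G\supset E$ with $H(\psi+\chi_G)(x_0)<\varepsilon$. Since $\chi_{K\cup E}\leq\psi+\chi_G$, we deduce $\omega(K\cup E)(x_0)<\varepsilon$.

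\medskip

\emph{Proof of (3).} Let $A:=\sup|f-\varphi|$. Then $f\leq\varphi+A\chi_G$ for every set $G$ containing the exceptional null set. Proposition \ref{addnull}(1) gives $\uH f\leq H\varphi$. Applying this to $-f$ and using Lemma \ref{perron}(3) gives $\lH f\geq H\varphi$. Since $\lH f\leq\uH f$, all three functions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
Let $G_k:=\{\xi\in\partial\Omega\colon\operatorname{dist}(\xi,G)<1/k\}$, so that $\omega(\overline{G})\leq H\chi_{G_k}$. We apply Lemma \ref{localization} with $f_k=\chi_{G_k}$ and $w=H\chi_G=\omega(G)$.

Given $\xi$, take $R$ and $e$ from the segment condition. The compact sets $\overline{G_k}\cap\cB(\xi,R)$ decrease to $\overline{G}\cap\cB(\xi,R)$. For each $0<t<R$ they are therefore eventually contained in the open set $G-te$. Hence there is a sequence $t_k\to 0$ such that $G_k\cap B(\xi,R)\subset G-t_ke$ for all large $k$. Let $g_k$ be the characteristic function of $G-t_ke$. Translation invariance gives $Hg_k(x)=w(x+t_ke)\to w(x)$ for every $x\in\Omega$.

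Lemma \ref{localization} now gives $\omega(\overline{G})\leq\omega(G)$. The opposite inequality is trivial.
\end{proof}

\begin{remark}
With rotations in place of translations, the same proof applies in the unit disc. It shows that a finite union of open arcs with disjoint closures has the same $\infty$-harmonic measure as its closure.
\end{remark}

\section{Construction of three null sets covering the boundary}\label{construction}

In this section $\Omega=\R^n_+$. We attach a nonlinear mean to each periodic boundary function (Lemma \ref{mean}) and find three functions of mean zero whose sum is a positive constant (Lemma \ref{triple}). We then show that rapid oscillations of mean zero cost almost nothing in the interior (Lemma \ref{oscillation}). Multiplying infinitely many such oscillations proves Theorem \ref{threesets}.

Let $\mathcal{P}$ be the space of $1$-periodic Lipschitz functions on $\R$. We regard $g\in\mathcal{P}$ as the function $\xi\mapsto g(\xi_1)$ on $\partial\Omega$.

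\begin{lemma}\label{mean}
For $g\in\mathcal{P}$, the function $Hg(x)$ converges uniformly as $x_n\to\infty$ to a constant $\mu(g)$, and $\mu(g)\geq\min_{\{x_n=1\}}Hg$. The functional $\mu$ is monotone and invariant under translations. It satisfies $\mu(ag+b)=a\mu(g)+b$ for all $a,b\in\R$.
\end{lemma}

\begin{proof}
By translation invariance, $Hg$ depends only on $(x_1,x_n)$ and is $1$-periodic in $x_1$. Let $I_t$ be its range on $\{x_n=t\}$, which is a compact interval. Corollary \ref{comparison} applied in $\{x_n>t\}$ shows that the intervals $I_t$ decrease as $t$ increases. By \eqref{lipschitz} the length of $I_t$ is at most $(\max g-\min g)/t$ for $t>1$. Hence the intervals shrink to a point $\mu(g)\in I_1$. The remaining properties are inherited from $H$, using Lemma \ref{perron}(3) when $a<0$.
\end{proof}

The failure of additivity in the next lemma is suggested by the exponent $1/3$ in \cite{PSSW09}. Any exponent below $1$ is enough, and a simple subsolution gives $1/2$.

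\begin{lemma}\label{triple}
There are $g_1,g_2,g_3\in\mathcal{P}$ and $\Lambda>1$ such that $\mu(g_i)=0$ and $|g_i|\leq 1/2$ for each $i$, and:
\[(1+g_1)(1+g_2)(1+g_3)\geq\Lambda^3\qquad\mbox{on }\R.\]
\end{lemma}

\begin{proof}
\emph{A subsolution.} For $s\in\R$ and $t>0$ let $r:=(s^2+t^2)^{1/2}$ and $v(s,t):=t\,r^{-3/2}$. Differentiating gives:
\[\nabla v=r^{-7/2}\Big(-\frac{3}{2}st,\ s^2-\frac{t^2}{2}\Big),\qquad |\nabla v|^2=r^{-5}\Big(s^2+\frac{t^2}{4}\Big).\]
Hence:
\[\Delta_{\infty}v=\frac12\nabla v\cdot\nabla|\nabla v|^2=\frac{3}{16}\,t^3r^{-17/2}>0.\]
For $0<\eta\leq 1$, the function $v_{\eta}(x):=\sqrt{\eta}\,v(x_1,x_n+\eta)$ is therefore subharmonic in $\Omega$. It takes values in $(0,1]$ and has boundary values $(1+(\xi_1/\eta)^2)^{-3/4}$.

\medskip

\emph{The mean is not additive.} Define $q_{\eta}\in\mathcal{P}$ by:
\[q_{\eta}(s):=\big(1+(\operatorname{dist}(s,\mathbb{Z})/\eta)^2\big)^{-3/4}.\]
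Corollary \ref{comparison} gives $Hq_{\eta}\geq v_{\eta}$. If $|x_1|\leq 1/2$ and $x_n=1$ then $v_{\eta}(x)\geq\sqrt{\eta}\,(17/4)^{-3/4}\geq\sqrt{\eta}/3$. Periodicity and Lemma \ref{mean} give $\mu(q_{\eta})\geq\sqrt{\eta}/3$. On the other hand:
\[\int_0^1q_{\eta}\leq\eta\int_{\R}(1+s^2)^{-3/4}\,\mathrm{d}s.\]
The last integral is finite, so $\mu(q_{\eta})>\int_0^1q_{\eta}$ for small $\eta$.

Suppose $\mu$ were additive on $\mathcal{P}$. Then $\mu(q_{\eta})$ would equal the value of $\mu$ at $N^{-1}\sum_{j=1}^{N}q_{\eta}(\cdot+j/N)$ for every $N$. These averages converge uniformly to $\int_0^1q_{\eta}$, so monotonicity would give $\mu(q_{\eta})=\int_0^1q_{\eta}$, a contradiction.

\medskip

\emph{Conclusion.} There are therefore $h_1,h_2\in\mathcal{P}$ with
\[\sigma:=\mu(h_1+h_2)-\mu(h_1)-\mu(h_2)\neq 0.\]
After changing the signs of both functions we may assume $\sigma>0$. Let $h_3:=-h_1-h_2$ and $g_i:=c(h_i-\mu(h_i))$ for a constant $c>0$. Then $\mu(g_i)=0$ and $g_1+g_2+g_3=c\sigma$. If $c$ is small enough then $|g_i|\leq 1/2$ and $\sum_ig_i^2\leq c\sigma/2$. Using $\log(1+s)\geq s-s^2$ for $|s|\leq 1/2$ gives $\sum_i\log(1+g_i)\geq c\sigma/2$. Take $\Lambda:=e^{c\sigma/6}$.
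\end{proof}

\begin{lemma}\label{oscillation}
Suppose $a,b\colon\partial\Omega\to\R$ are bounded and continuous, and $g\in\mathcal{P}$ satisfies $\mu(g)=0$. Let $f_N(\zeta):=a(\zeta)+b(\zeta)g(N\zeta_1)$. Then $\limsup_{N\to\infty}Hf_N\leq Ha$ in $\Omega$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{localization} with $w=Ha$. Given $\xi$ and $\varepsilon$, let:
\[\widetilde{f}_N(\zeta):=a(\xi)+\varepsilon/2+b(\xi)g(N\zeta_1).\]
Then $f_N\leq\widetilde{f}_N$ in a neighbourhood of $\xi$ independent of $N$. Invariance under dilations, Lemma \ref{perron}(3) and Lemma \ref{mean} give, for every $x\in\Omega$:
\[H\widetilde{f}_N(x)=a(\xi)+\varepsilon/2+b(\xi)(Hg)(Nx)\to a(\xi)+\varepsilon/2.\]
This limit is less than $Ha(x)+\varepsilon$ when $x$ is close to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threesets}]
Fix $x_0\in\Omega$, and take $g_1,g_2,g_3$ and $\Lambda$ from Lemma \ref{triple}. Let $c_k:=\sum_{j>k}\Lambda^{-j}$ for $k\geq 0$.

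\medskip

\emph{Choice of frequencies.} Given positive integers $N_1,\ldots,N_k$, define for $i=1,2,3$ the bounded continuous functions:
\[f_{i,k}(\xi):=\prod_{j=1}^{k}(1+g_i(N_j\xi_1)),\qquad S_{i,k}:=\sum_{j=1}^{k}\Lambda^{-j}f_{i,j},\qquad T_{i,k}:=S_{i,k}+c_kf_{i,k}.\]
Here $f_{i,0}=1$ and $T_{i,0}=c_0$, and each $f_{i,k}$ is positive. Since $c_{k-1}=\Lambda^{-k}+c_k$, we have:
\[T_{i,k}(\xi)=T_{i,k-1}(\xi)+c_{k-1}f_{i,k-1}(\xi)\,g_i(N_k\xi_1).\]
By Lemma \ref{oscillation} we can choose $N_1,N_2,\ldots$ inductively so that, for all three values of $i$:
\[HT_{i,k}(x_0)\leq HT_{i,k-1}(x_0)+2^{-k}.\]
Since $S_{i,k}\leq T_{i,k}$, it follows that $HS_{i,k}(x_0)\leq c_0+1$ for every $k$.

\medskip

\emph{The functions.} For $k\geq 1$ the harmonic functions $HS_{i,k}$ are positive and increase with $k$. They are locally bounded by \eqref{harnack}, so they converge locally uniformly to a positive harmonic function $s_i$. Lemma \ref{perron} gives:
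\[\liminf_{x\to\xi}s_i(x)\geq\sum_{j=1}^{\infty}\Lambda^{-j}f_{i,j}(\xi)\qquad\mbox{for every }\xi\in\partial\Omega.\]
Let $E_i$ be the set of points $\xi$ where this series diverges. Then $s_i$ tends to $+\infty$ at every point of $E_i$. For each $\varepsilon>0$ the function $\min\{\varepsilon s_i,1\}$ is an upper function for $\chi_{E_i}$. Hence $E_i$ is null.

\medskip

\emph{The covering.} For $k\geq 1$ define the closed set:
\[K_k:=\{\xi\in\partial\Omega\colon f_{1,j}(\xi)\geq\Lambda^{j}\mbox{ for every }j\geq k\}.\]
Then $F:=\bigcup_kK_k$ is of type $F_{\sigma}$. It is contained in $E_1$, so it is null.

Suppose $\xi\notin E_2\cup E_3$. Then $f_{2,j}(\xi)\leq\Lambda^j$ and $f_{3,j}(\xi)\leq\Lambda^j$ for all large $j$. Lemma \ref{triple} gives $f_{1,j}f_{2,j}f_{3,j}\geq\Lambda^{3j}$, so $\xi\in F$. Thus $\partial\Omega=F\cup E_2\cup E_3$. In particular, at each boundary point one of the positive functions $s_i$ tends to $+\infty$. Finally, the complement of $F\cup E_2$ is contained in the null set $E_3$, so \eqref{twosets} gives $\omega(F\cup E_2)\equiv 1$.
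\end{proof}

\begin{remark}
Theorem \ref{threesets} shows that `closed' cannot be replaced by `$F_{\sigma}$' in Theorem \ref{maintheorem}(2). The sets $K_k\cup E_2$ are null by Theorem \ref{maintheorem}(2), yet they increase to a set of measure identically $1$. Hence $\infty$-harmonic measure is not continuous along increasing sequences of Borel sets, and is not a Choquet capacity.
\end{remark}

\end{document}
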